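\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\sint}[1]{\sum\hspace{-1.1em}\int_{#1}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Neutrino propagation in a magnetized plasma\\ at order $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetic term in the neutrino dispersion relation is known at any field
strength for a gas of non-interacting electrons. We calculate its first
electromagnetic correction and obtain a formula, free of ultraviolet and
infrared divergences, for arbitrary field, temperature and density. In a weak
field the correction is fixed by the equation of state of the unmagnetized
plasma; we evaluate it for a degenerate gas and for a classical plasma. For a
cold gas confined to the lowest Landau level we evaluate it to all orders in
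the field. There the lowest order theory predicts that neutrinos moving along
the field oscillate as in vacuum. We find instead that a strictly positive
potential survives, whose ratio to the Wolfenstein term depends only on the
field. The same calculation gives the order $\alpha$ correction to the chiral
separation effect for massive fermions.
\end{abstract}

\section{Introduction.}

Coherent forward scattering on electrons gives $\nu_e$ and $\nu_\mu$ different
energies in matter, and this difference drives the MSW effect \cite{MSW}. A
magnetic field polarizes the electrons, so that the difference depends on the
angle $\vartheta$ between the neutrino momentum $\vec k$ and the field
$\vec B$:
\begin{equation}
V=-b_L^W+c_L^W B\cos\vartheta . \label{V0}
\end{equation}
The coefficient $c_L^W$ was found for a weak field by D'Olivo, Nieves and Pal
\cite{DNP}. Esposito and Capone \cite{EC}, whose notation we use in
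(\ref{V0}), applied it to oscillations in a degenerate gas and in a classical
plasma. They proposed that the two terms can cancel, in which case the
resonance disappears.

Elmfors, Grasso and Raffelt \cite{EGR} obtained the potential for arbitrary
$eB\ll M_W^2$. Their result is $V=\sqrt2G_F(N_0-s_0\cos\vartheta)$, where $N_0$
is the net electron density and $s_0$ is the part of it in the lowest Landau
level. Nunokawa, Semikoz, Smirnov and Valle \cite{NSSV} concluded that the
magnetic term cannot exceed the density term. They found that the two cancel
exactly for propagation along the field in a completely polarized gas. In all
these works the electrons do not interact with each other or with photons. The
electroweak corrections to the couplings are known \cite{HT,HZ}, but they do
not determine the polarization of the interacting medium.

The polarization is an axial current induced by a magnetic field, which in
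another context is called the chiral separation effect. For massless fermions
its value is tied to the axial anomaly \cite{MZ}, and there are topological
arguments against corrections \cite{ZA}. These do not fix it for a massive
electron. The closest earlier calculation is that of Gorbar, Miransky, Shovkovy
and Wang \cite{GMSW}, at order $\alpha$, zero temperature and first order in
$B$. Their result depends on a fictitious photon mass, so it cannot be used in
(\ref{V0}). We know of no infrared finite result for massive fermions.

Here we determine $V$ through order $\alpha G_F$. As in \cite{EC}, the medium
is an electron gas in a uniform neutralizing background. Positrons and thermal
photons are included, and we use the imaginary time formalism \cite{KG}.

In section 2 we obtain the correction to the self-energy for any field
strength. Section 3 gives the weak field dispersion relation in closed form,
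and section 4 treats the completely polarized gas. Oscillations are considered
in section 5. In section 6 we compare with known limits and with \cite{GMSW}.
The longer computations are in the appendix.

\section{Neutrino self-energy in an interacting magnetized medium.}

At first order in $G_F$ the self-energy is the thermal average of the electron
current in
\begin{equation}
{\cal L}=-\sum_\ell\bar\nu_\ell\gamma^\mu P_L\nu_\ell\;
\bar\psi\gamma_\mu\left(C_L^\ell P_L+C_R^\ell P_R\right)\psi .
\end{equation}
We take the couplings from Hill and Tomalak (\cite{HT}, eq.~(16) and the text
before it). With one-loop electroweak corrections included, and up to terms of
order $\alpha m_f^2/M_Z^2$ in the light fermion masses,
\begin{equation}
C_L^e-C_L^\mu=2\sqrt2\,G_F,\qquad C_R^e=C_R^\mu,\qquad
C_L^\mu-C_R^\mu=-\sqrt2\,\tilde G_e . \label{match}
\end{equation}
Here $G_F$ is the muon decay constant, $\tilde G_e\simeq1.012\,G_F$, and the
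currents are normalized by the chiral Ward identities. The couplings to quarks
do not depend on the neutrino flavour.

The charge radius graphs, where a lepton loop joins the neutrino to a single
photon, are proportional to $\partial_\nu F^{\mu\nu}$. They vanish in a uniform
neutral medium. The other graphs with a photon of zero momentum only shift the
mean electromagnetic field. We account for them by letting $B$ and the chemical
potential $\mu$ denote the values inside the medium.

By parity and rotations about $\vec B$, the only averages left are
\begin{equation}
N=\langle\psi^\dagger\psi\rangle,\qquad
s=-\hat B\cdot\langle\psi^\dagger\vec\Sigma\,\psi\rangle ,
\end{equation}
where $\vec\Sigma$ are the Dirac spin matrices. For ultrarelativistic neutrinos
the difference of the $\nu_e$ and $\nu_\mu$ energies is therefore
\begin{equation}
V=\sqrt2\,G_F\,(N-s\cos\vartheta),\qquad\mbox{that is}\qquad
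c_L^W=-\sqrt2\,G_F\,\frac sB . \label{V}
\end{equation}
The flavour independent magnetic coefficient due to electrons is
$c_L^Z=\tilde G_e\,s/(\sqrt2B)$. At given $N$ the whole problem is thus to
find $s$. We write $N=N_0+N_1$ and $s=s_0+s_1$, where the index is the order in
$\alpha=e^2/4\pi$ at fixed $T$, $\mu$, $B$ and physical electron mass $m$.
{\em A prime will always denote $\partial/\partial m^2$ at fixed $T,\mu,B$.}

We use Hermitian Euclidean matrices with
$\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$, take the third axis opposite to
$\vec B$, and put
\begin{equation}
f=eB>0,\qquad \zeta=-i\gamma_1\gamma_2=\Sigma_3,\qquad
A=\gamma_4\zeta=-i\gamma_3\gamma_5 .
\end{equation}
Then $s=\langle\bar\psi A\psi\rangle$. The kinetic momenta obey
$[\Pi_1,\Pi_2]=if$, while $\Pi_3=p_3$ and $\Pi_4=P_4=(2j+1)\pi T+i\mu$ form the
vector $P_\parallel$. The electron propagator is
\begin{equation}
S=(m-i\slashed\Pi)\,\cG,\qquad
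\cG=(\slashed\Pi^2+m^2)^{-1}=(\Pi^2+m^2-f\zeta)^{-1}.
\end{equation}
Its kernel is a phase times a translation invariant function \cite{Schw}, and
the phases cancel in a loop with two vertices. We denote by $S(P)$ the Fourier
transform of the invariant part, and likewise for other operators. For $\cG$
with $\zeta=\pm1$ this transform is
\begin{equation}
G_\pm(P)=2e^{-p_\perp^2/f}\sum_{l\ge0}
\frac{(-1)^lL_l(2p_\perp^2/f)}{P_\parallel^2+m^2+(2l+1\mp1)f}\, , \label{Gpm}
\end{equation}
with $L_l$ the Laguerre polynomials. Setting $G_\pm=G_e\pm G_o$, we have
\begin{equation}
S(P)=(m-i\slashed P_\parallel)(G_e+\zeta G_o)+S_\perp(P), \label{SP}
\end{equation}
where $S_\perp$ comes from $-i\slashed\Pi_\perp\cG$ and is a combination of
$\gamma_1$ and $\gamma_2$. At lowest order this gives the result of \cite{EGR},
\begin{equation}
s_0=4i\sint{P}P_4G_o=f\chi_0,\qquad
\chi_0=\frac1{2\pi^2}\int_0^\infty dp\,(n_e-n_{\bar e}). \label{s0}
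\end{equation}
Here $n_{e,\bar e}=1/(e^{(E\mp\mu)/T}+1)$, $E=\sqrt{p^2+m^2}$, and the
sum-integral stands for $T\sum_j\int d^3p/(2\pi)^3$.

For two-loop expressions we introduce the photon momentum $K=P-Q$ and the
bracket
\begin{equation}
\langle w\rangle=\sint{P}\sint{Q}\frac{w(P,Q)}{K^2}\, .
\end{equation}
In a product inside the bracket, the first propagator has argument $P$ and the
second $Q$. In Feynman gauge the correction to the pressure is
\begin{equation}
\cP_1=\frac{e^2}2\left\langle\tr\gamma_\mu S(P)\gamma_\mu S(Q)\right\rangle
-2m\,\delta m\,\cP_0' , \label{P1}
\end{equation}
where $m-\delta m$ is the bare mass, and $N_1=\partial_\mu\cP_1$. We obtain
$s_1$ by replacing $S^{-1}$ with $S^{-1}-\lambda A$ and differentiating at
$\lambda=0$:
\begin{equation}
s_1=e^2\left\langle\tr\gamma_\mu(SAS)(P)\,\gamma_\mu S(Q)\right\rangle
-2m\,\delta m\,s_0' . \label{s1def}
\end{equation}
The photon line and the electron loop are regulated by Pauli--Villars fields,
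so the Dirac algebra is four-dimensional. The photon regulator preserves the
chiral Ward identities. At this order the currents made of bare fields are
therefore correctly normalized, and no wave function counterterm appears.

In appendix A.1 we show that (\ref{s1def}) reduces to scalar integrals:
\begin{equation}
\boxed{\;s_1=2e^2m^2\left[\partial_\mu\langle G_+G_+-G_-G_-\rangle
+4i\,\langle K_4G_+G_-\rangle'\right]-2m\,\delta m\,s_0'\;} \label{s1}
\end{equation}
This holds for every $B$, $T$ and $\mu$. The counterterm cancels the only
ultraviolet divergence, as is also verified in A.1. There is no infrared
divergence: for $T>0$ the denominators in (\ref{Gpm}) never vanish, and the
static photon mode gives the convergent integral $\int d^3k/k^2$. For the same
reason $s_1=O(m^2\ln m)$ when $m\to0$ at $T>0$. The massless value
$s=f\mu/2\pi^2$ thus receives no correction at this order, whatever the field.

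\section{The dispersion relation in a weak field.}

Let us keep the term linear in the field, $s=f\chi$, so that
\begin{equation}
c_L^W=-\sqrt2\,eG_F\,\chi,\qquad \chi=\chi_0+\chi_1 .
\end{equation}
In this section $N$ and $\cP$ refer to $B=0$. With $\Delta_P=P^2+m^2$ we have
$G_\pm=1/\Delta_P\pm f/\Delta_P^2+O(f^2)$. We define
\begin{equation}
H=\left\langle\frac1{\Delta_P\Delta_Q}\right\rangle,\quad
X=\left\langle\frac{K_4}{\Delta_P^2\Delta_Q}\right\rangle,\quad
I=\sint{P}\frac1{\Delta_P},\quad I_B=\sint{K}\frac1{K^2},
\end{equation}
the last sum being bosonic. Since $\cP_0'=2I$, eq.~(\ref{s0}) gives
$\chi_0=-2\partial_\mu I=-N_0'$. The two brackets in (\ref{s1}) become $-2fH'$
and $2fX$, so that
\begin{equation}
\chi_1=-4e^2m^2\,(\partial_\mu H-4iX)'-2m\,\delta m\,\chi_0' . \label{chi1a}
\end{equation}
The trace in (\ref{P1}) is
$16m^2+8P\cdot Q=8m^2+4(\Delta_P+\Delta_Q-K^2)$. Hence
\begin{align}
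\cP_1&=e^2\left(4m^2H+4II_B-2I^2\right)-4m\,\delta m\,I, \label{P1a}\\
N_1&=4e^2\left[m^2\partial_\mu H+(I_B-I)\,\partial_\mu I\right]
+2m\,\delta m\,\chi_0 . \label{N1a}
\end{align}

The integral $X$ does not occur in the pressure, but it factorizes. In appendix
A.2 we explain why the scalar integrals may be continued to $3-2\epsilon$ space
dimensions, and we prove that
\begin{equation}
-4im^2X=(I_B-I)\,\partial_\mu I+\frac{3N_0}{32\pi^2}+O(\epsilon). \label{ibp}
\end{equation}
Together with (\ref{N1a}), this says that
\begin{equation}
4e^2(\partial_\mu H-4iX)=\frac1{m^2}\left(N_1+\frac{3\alpha}{2\pi}N_0\right)
-2\,\frac{\delta m}m\,\chi_0 .
\end{equation}
We insert this in (\ref{chi1a}). The terms containing $\delta m\,\chi_0'$
cancel. The term $2m^2\chi_0(\delta m/m)'=-(3\alpha/2\pi)\chi_0$ cancels against
$-(3\alpha/2\pi)N_0'$. What remains is
\begin{equation}
\boxed{\;\chi_1=-\frac{\partial N_1}{\partial m^2}
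+\frac1{m^2}\left(N_1+\frac{3\alpha}{2\pi}\,N_0\right)\;} \label{main}
\end{equation}
At any temperature and density, the correction to the magnetic coefficient is
thus determined by the equation of state without a field.

The pressure (\ref{P1a}) is the known exchange pressure \cite{AP,KG}. Up to
terms independent of $\mu$ it is (see A.2)
\begin{align}
\frac{\cP_1}{e^2}&=\frac{m^2}{16\pi^4}\int_m^\infty\!dE_p\int_m^\infty\!dE_q
\left[(n_pn_q+\bar n_p\bar n_q)\,\Lambda_--2n_p\bar n_q\,\Lambda_+\right]
-\frac{T^2J}3-2J^2, \label{Pexp}\\
\Lambda_\pm&=\ln\frac{E_pE_q\pm m^2+pq}{E_pE_q\pm m^2-pq},\qquad
J=\frac1{4\pi^2}\int_0^\infty\frac{p^2dp}{E_p}\,(n_p+\bar n_p), \nonumber
\end{align}
where $n_p=n_e(E_p)$ and $\bar n_p=n_{\bar e}(E_p)$. We now evaluate
(\ref{main}) in the two approximations considered in \cite{EC}.

We begin with the degenerate gas.\footnote{The limit $B\to0$ is taken before
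$T\to0$, so the Landau levels are not resolved: $eB/\mu\ll T\ll\mu-m$.}
Put $\mu=m\cosh\eta$ and $p=m\sinh\eta$; then $J=(\mu p-m^2\eta)/8\pi^2$. For
$E_p=\mu$ and $E_q=m\cosh\xi$, the function $\Lambda_-$ vanishes at $\xi=0$ and
satisfies $\partial_\xi\Lambda_-=2p/(\mu-E_q)$. An integration by parts gives
$\int_m^\mu\Lambda_-\,dE_q=2p\eta$, and therefore
\begin{equation}
N_0=\frac{p^3}{3\pi^2},\qquad
N_1=\frac\alpha{2\pi^3}\left(3m^2p\,\eta-\mu p^2\right).
\end{equation}
Using $p'=-1/(2p)$ and $\eta'=-\mu/(2m^2p)$ in (\ref{main}), we find
\begin{equation}
\chi=\frac p{2\pi^2}+\frac{\alpha m^2}{4\pi^3}
\left[\frac3p\ln\frac{\mu+p}m+\frac{\mu+2p}{(\mu+p)^2}\right]. \label{degmu}
\end{equation}
In applications the density is given, rather than $\mu$. Let
$p_F=(3\pi^2N)^{1/3}$ and $E_F=\sqrt{p_F^2+m^2}$. To our order
$p=p_F-\pi^2N_1/p_F^2$. The logarithm then cancels, and
\begin{equation}
\boxed{\;c_L^W=-\frac{eG_F}{\sqrt2\,\pi^2}\left[p_F+\frac\alpha\pi\,
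\frac{m^2+E_Fp_F}{E_F+p_F}\right]\;} \label{deg}
\end{equation}
The first term is the coefficient of \cite{DNP,EC,EGR}, with the sign
convention $e>0$.

We turn to the classical plasma, with $T\ll m$, $N\ll(mT)^{3/2}$ and no
positrons. Here\footnote{This is the value found in \cite{NSSV}, and the
Boltzmann limit of the general integral of \cite{EC}. The temperature
independent estimate given in \cite{EC} omits this leading term.}
$\chi_0/N_0\simeq1/(2mT)$, and the correction at fixed density is
$\delta\chi=\chi_1-N_1\chi_0/N_0$. Eq.~(\ref{Pexp}) gives two contributions to
$N_1$.

The thermal photon term is $N_1^\gamma=-(2\pi\alpha T^2/3)\chi_0$. It adds to
$\delta\chi$ the amount
\begin{equation}
\frac{2\pi\alpha T^2}3\left[N_0\left(\frac{\chi_0}{N_0}\right)'
-\frac{\chi_0}{m^2}\right]\simeq-\frac{\pi\alpha T^2}{m^2}\,\chi_0 .
\end{equation}
In the exchange term $\Lambda_-\simeq2\ln|(p+q)/(p-q)|$, and the Gaussian
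integral gives a pressure $\pi\alpha N_0^2/(2mT)$. Thus
$N_1^{\rm ex}\simeq\pi\alpha N_0^2/(mT^2)$. This is proportional to
$e^{-2m/T}$, so it adds $N_1^{\rm ex}/(2mT)$ to $\delta\chi$. With the last term
of (\ref{main}), the total is
\begin{equation}
\delta\chi\simeq\frac{\alpha N}{m^2}\left[\frac3{2\pi}-\frac{\pi T}{2m}
+\frac{\pi N}{2T^3}\right]. \label{class}
\end{equation}
The second and third terms are given at leading order in $T/m$ and in
$N/(mT)^{3/2}$.

As for orders of magnitude, the relative correction in (\ref{deg}) tends to
$\alpha/2\pi\simeq0.12\%$ for $p_F\gg m$, and equals $\alpha/\pi$ at $p_F=m$. At
lower density it grows as $\alpha m/(\pi p_F)$ and reaches $4\%$ at
$N=10^{26}\,{\rm cm}^{-3}$. At $10^{23}\,{\rm cm}^{-3}$ it is about $40\%$, and
first order perturbation theory is no longer adequate.

\section{The completely polarized gas.}

Let now $T=0$ and $m<\mu<\sqrt{m^2+2f}$, with no restriction on
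\begin{equation}
\beta=\frac{eB}{m^2}=\frac B{B_c},\qquad B_c\simeq4.4\cdot10^{13}\ {\rm Gauss}.
\end{equation}
Only the lowest Landau level is occupied, and $N_0=s_0=fp/2\pi^2$ with
$p=\sqrt{\mu^2-m^2}$. The lowest order potential vanishes at $\vartheta=0$, so
in that direction the correction is the leading term.

We need only the difference $N_1-s_1$. Inserting (\ref{SP}) in (\ref{P1}) and
using the contractions (\ref{contr}), we obtain
\begin{align}
\cP_1={}&e^2\big\langle2m^2(G_+G_++G_-G_-)
+4(m^2+P_\parallel\!\cdot\! Q_\parallel)\,G_+G_-
-\tr S_\perp S_\perp\big\rangle\nonumber\\
&-2m\,\delta m\,\cP_0' . \label{P1B}
\end{align}
The pole of the lowest level occurs only in $G_+$. It is absent from $S_\perp$,
because $\slashed\Pi_\perp$ annihilates that level. At $T=0$ a bracket depends
on $\mu$ only through poles with energy below $\mu$, so the terms $G_-G_-$ and
$S_\perp S_\perp$ do not depend on $\mu$.

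The term $\langle G_+G_+\rangle$ contains the whole exchange interaction among
the electrons of the gas. It has the same coefficient in (\ref{s1}) and in
$\partial_\mu\cP_1$, and so drops out of the difference. The counterterms also
drop out, since $N_0=s_0$. We are left with
\begin{equation}
N_1-s_1=4e^2\,\partial_\mu\big\langle(m^2+P_\parallel\!\cdot\! Q_\parallel)
G_+G_-\big\rangle-8ie^2m^2\,\langle K_4G_+G_-\rangle' . \label{diff}
\end{equation}
These integrals are evaluated in appendix A.3. Through order $\alpha$ the
result is
\begin{equation}
\boxed{\;s=N\left[1-\frac\alpha\pi F(\beta)\right]\;} \label{pol}
\end{equation}
where
\begin{equation}
F(\beta)=\int_0^1\!dy\,y^2\!\int_0^\infty\!dv\,e^{-yv}\,h(2\beta v,y),\qquad
h(u,y)=\left[(1-y)e^u+y\,\frac{e^u-1}u\right]^{-1}. \label{F}
\end{equation}
The ratio $s/N$ does not depend on the density. It is the axial charge of a
single electron in the lowest level, reduced by virtual transitions to states
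of opposite spin.

The function $h$ decreases strictly in $u$, and $h=1-(1-y/2)u+O(u^2)$. Hence
$F$ decreases strictly with the field, and
\begin{equation}
F(\beta)=\frac12-\frac32\,\beta+o(\beta)\qquad(\beta\to0).
\end{equation}
Since $ue^u\ge e^u-1$, we also have $e^{-u}\le h\le u/(e^u-1)$. The first
inequality gives $F\ge\int_0^1y^2dy/(y+2\beta)$. In the second we use
$e^{-yv}\le1$ and $\int_0^\infty u\,du/(e^u-1)=\pi^2/6$. For every $\beta>0$,
therefore,
\begin{equation}
\frac1{3+6\beta}<F(\beta)<\min\left(\frac12,\;\frac{\pi^2}{36\beta}\right).
\label{bounds}
\end{equation}
In particular $s<N$ at every finite field.

\section{Consequences for matter oscillations.}

For two flavours with vacuum mixing angle $\theta$, the MSW resonance occurs
where $(\Delta m^2/2k)\cos2\theta=V$. In a weakly magnetized degenerate gas,
eq.~(\ref{deg}) turns this into
\begin{equation}
\frac{\Delta m^2}{2k}\cos2\theta=\sqrt2\,G_F\left\{N-\frac{eB\cos\vartheta}
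{2\pi^2}\left[p_F+\frac\alpha\pi\,\frac{m^2+E_Fp_F}{E_F+p_F}\right]\right\}.
\end{equation}
In the completely polarized gas, eq.~(\ref{pol}) gives
\begin{equation}
\frac{\Delta m^2}{2k}\cos2\theta=\sqrt2\,G_FN\left[1-\cos\vartheta
+\frac\alpha\pi F(\beta)\cos\vartheta\right]. \label{respol}
\end{equation}

We can now examine the condition $V=0$, under which the resonance would
disappear \cite{EC,NSSV}. Let $N_0>0$. Then $s_0>0$, and $N_0-s_0$ is the net
density in the excited Landau levels. If $T>0$, or if $\mu^2>m^2+2f$, this
density is positive and $V>0$ already at lowest order \cite{NSSV}. If $T=0$ and
$\mu^2<m^2+2f$, the same is true for $\vartheta\ne0$. In the remaining case,
(\ref{bounds}) gives
\begin{equation}
V(\vartheta=0)=\sqrt2\,G_FN\,\frac\alpha\pi F(\beta)
>\frac{\sqrt2\,\alpha\,G_FN}{3\pi(1+2\beta)} .
\end{equation}
Leaving aside the threshold point $T=0$, $\mu^2=m^2+2f$, we conclude that {\em
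the leading term of $V$ in powers of $\alpha$ is positive for every field,
temperature, density and direction}. The exact cancellation is a property of
the free gas only.

Along the field in the polarized gas there is then a resonance at a finite
energy. This energy exceeds the one in unmagnetized matter of the same density
by the factor $\pi/(\alpha F)>2\pi/\alpha\simeq861$. The new term dominates
(\ref{respol}) in the cone $\vartheta\lesssim\sqrt{2\alpha F/\pi}$, whose
half-angle is less than $3^\circ$.

\section{Discussion and conclusions.}

We have carried the neutrino potential in a magnetized electron gas to order
$\alpha G_F$. The general result is (\ref{s1}). It reduces to (\ref{main}) in a
weak field and to (\ref{pol}) in the completely polarized gas.

Four known results, none of which was used in the derivation, serve as checks.
\begin{enumerate}
\item For $p_F\ll m$, eq.~(\ref{deg}) multiplies the Pauli susceptibility by
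$1+\alpha m/(\pi p_F)$. This is the first order exchange enhancement of the
electron gas \cite{GV}.
\item For $\beta\to0$, eq.~(\ref{pol}) gives $1-\alpha/2\pi$. This is the
one-loop axial charge of a free fermion, familiar in QCD in the form
$1-2\alpha_s/3\pi$ \cite{SV}.
\item The product of this charge with the magnetic moment factor
$1+\alpha/2\pi$ has no term of order $\alpha$. Accordingly, in the
non-relativistic limit neither (\ref{deg}) nor (\ref{class}) contains a
constant relative correction.
\item For $\mu\gg m$ the logarithm in (\ref{degmu}) is
$(3\alpha m^2/4\pi^3\mu)\ln(\mu/m)$. It follows also from
$\chi_0\simeq(\mu-m^2/2\mu)/2\pi^2$ if $m^2$ is replaced by the running value
$m^2[1-(3\alpha/\pi)\ln(\mu/m)]$.
\end{enumerate}

Eq.~(\ref{degmu}) disagrees with \cite{GMSW}, where the correction depends on a
photon mass and does not vanish with $m$. The two calculations already differ
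before any integration. Our unreduced integrand is (\ref{raw}). Up to overall
conventions, it coincides with the first form of eq.~(28) of \cite{GMSW} if the
sign of the first fraction there, which is the Schwinger phase term, is
reversed. In our derivation this sign is fixed by the operator identity
(\ref{SAS}), which requires no expansion of the phase.

The results are coefficients of a perturbative expansion, and apply where the
gas is weakly coupled and $\alpha\beta\ll1$. We have not computed the screening
corrections, which at $T>0$ begin at order $\alpha^{3/2}$, nor the effect of
correlations with discrete ions. When several Landau levels are resolved,
(\ref{s1}) is a convergent expression which we have not reduced further. In
relativistic stellar matter the correction (\ref{deg}) is small. The
qualitative change occurs in the polarized gas, where the lowest order
potential vanishes.

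\appendix
\section{Details of the calculation.}

\subsection{Reduction to scalar integrals.}

The operator $\cG$ commutes with $\slashed\Pi$, $A$ and $\gamma_5$, so that
\begin{equation}
SAS=\left[m^2A-im\{\slashed\Pi,A\}-\slashed\Pi A\slashed\Pi\right]\cG^2 .
\end{equation}
From $A=-i\gamma_3\gamma_5$ one finds
$\slashed\Pi A\slashed\Pi=2ip_3\slashed\Pi\gamma_5+A\slashed\Pi^2$. We use
$\slashed\Pi^2\cG=1-m^2\cG$ and $\partial\cG/\partial p_3=-2p_3\cG^2$, and put
$S_V=-i\slashed\Pi\cG$. This gives the exact identity
\begin{equation}
SAS=R-\frac{\partial S_V}{\partial p_3}\,\gamma_5,\qquad
R=\left[2m^2A-im\{\slashed\Pi,A\}\right]\cG^2 . \label{SAS}
\end{equation}

The derivative term does not contribute to (\ref{s1def}). Indeed it is odd in
the $\gamma$ matrices, so it selects the part $S_V$ of $S(Q)$. The function
\begin{equation}
t(P,Q)=\tr\left[\gamma_\mu S_V(P)\gamma_5\,\gamma_\mu S_V(Q)\right]
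\end{equation}
is symmetric in $P$ and $Q$, because $\gamma_5$ commutes with $\gamma_\mu S_V$.
Therefore
\begin{equation}
\langle\partial_{p_3}t\rangle=
\tfrac12\langle(\partial_{p_3}+\partial_{q_3})\,t\rangle=0 ,
\end{equation}
since the last integrand is a total derivative of the regulated loop at fixed
$K$.

In $R$ we have $\{\slashed\Pi,A\}=2P_4\zeta+2\slashed\Pi_\perp A$. We need the
contractions
\begin{equation}
\gamma_\mu\Gamma\gamma_\mu=4\Gamma,\ -2\Gamma,\ 0,\ 2\Gamma
\qquad\mbox{for}\qquad
\Gamma=1,\ \gamma_\nu,\ [\gamma_\nu,\gamma_\rho],\ \gamma_\nu\gamma_5 .
\label{contr}
\end{equation}
The term $\slashed\Pi_\perp A\,\cG^2$ is a combination of $\gamma_1\gamma_4$ and
$\gamma_2\gamma_4$, and so drops out. The transform of $\cG^2$ is
$U_e+\zeta U_o$, where $U=-G'$ for each index. Hence
\begin{equation}
\gamma_\mu R(P)\gamma_\mu=4m^2\left(A\,U_e-\gamma_4U_o\right)-8imP_4U_o .
\end{equation}
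By (\ref{SP}), the traces of $S(Q)$ with $1$, $\gamma_4$ and $A$ are $4mG_e$,
$-4iQ_4G_e$ and $-4iQ_4G_o$. We obtain
\begin{equation}
s_1=16ie^2m^2\big\langle(Q_4-2P_4)\,U_oG_e-Q_4\,U_eG_o\big\rangle
-2m\,\delta m\,s_0' . \label{s1b}
\end{equation}

At large momentum $G_e\sim P^{-2}$ and $G_o\sim fP^{-4}$, so the overall degree
of divergence is $-1$. The only divergent subintegral is the one over $Q$ in
the first term. Define the vacuum integrals
\begin{equation}
\int\frac{d^4K}{(2\pi)^4}\frac{\{1,\;Q_\mu\}}{K^2\Delta_Q}
=\{B_0(P^2),\;P_\mu B_1(P^2)\}.
\end{equation}
The divergence is that of $P_4(B_1-2B_0)$. The one-loop self-energy gives
$\delta m=e^2m\,(4B_0-2B_1)$ at $P^2=-m^2$, so by (\ref{s0}) the counterterm is
\begin{equation}
-2m\,\delta m\,s_0'=-16ie^2m^2\,(B_1-2B_0)\big|_{P^2=-m^2}\sint{P}P_4U_o .
\label{ct}
\end{equation}
It subtracts exactly this subintegral on the mass shell, and (\ref{s1b}) is
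finite. A regulator fermion of mass $M$ contributes the same expression with
$m\to M$. Being odd in $\mu$, this contribution carries a factor $e^{-M/T}$ and
disappears.

In terms of $G_\pm$ and $U_\pm$ the integrand of (\ref{s1b}) is
\begin{equation}
-\tfrac12K_4\,(U_+G_--U_-G_+)-\tfrac12P_4\,(U_+G_+-U_-G_-).
\end{equation}
Exchanging $P$ and $Q$ in its second term, the first part gives
$\frac12\langle K_4G_+G_-\rangle'$. Moreover
$\partial_\mu G_\pm=-2iP_4U_\pm$, so that
$\langle P_4U_\pm G_\pm\rangle=\frac i4\partial_\mu\langle G_\pm G_\pm\rangle$.
This proves (\ref{s1}).

For the comparison made in section 6 we record the term linear in $f$ of the
bracket in (\ref{s1def}), with the derivative term of (\ref{SAS}) kept:
\begin{equation}
8if\left\langle
\frac{Q_4(4m^2+4p_3^2-\Delta_P)-4P_4(p_3q_3+2m^2)}{\Delta_P^3\Delta_Q}
+\frac{Q_4(\Delta_P-2m^2-2p_3^2)+2P_4p_3q_3}{\Delta_P^2\Delta_Q^2}
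\right\rangle . \label{raw}
\end{equation}

\subsection{The weak field integrals.}

After the subtraction (\ref{ct}), the expression (\ref{s1b}) converges. We may
therefore evaluate it by continuing the scalar integrals to $d=3-2\epsilon$
space dimensions, provided that those in $\delta m$ are continued too. Let
$\ell=1/\epsilon+\ln(\bar\mu^2/m^2)$, with $\bar\mu$ the scale of the
continuation. On the mass shell
\begin{equation}
B_0=\frac{\ell+2}{16\pi^2},\qquad B_1=\frac{\ell+3}{32\pi^2},\qquad
\frac{\delta m}m=\frac\alpha{4\pi}(3\ell+5).
\end{equation}
Also $I_B=T^2/12$ and $I=I_{\rm vac}-J$, with
$I_{\rm vac}=-m^2(\ell+1)/16\pi^2$.

The frequency sums turn a two-loop integral into terms with zero, one or two
lines on shell, each weighted by its distribution function \cite{KG}. In $H$
the terms with a photon and an electron on shell cancel between $K$ and $-K$.
The part of $H$ that depends on $\mu$ is then $-2JB_0+H_2$, where
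\begin{equation}
H_2=\int\!\frac{d^3p\,d^3q}{(2\pi)^6\,8E_pE_q}\left[
\frac{n_pn_q+\bar n_p\bar n_q}{E_pE_q-m^2-\vec p\cdot\vec q}
-\frac{2n_p\bar n_q}{E_pE_q+m^2+\vec p\cdot\vec q}\right].
\end{equation}
In (\ref{P1a}) the vacuum integrals that multiply $-J$ add up to
$e^2(8m^2B_0-4I_{\rm vac})-4m\,\delta m=0$. The angular integration in $H_2$
then gives (\ref{Pexp}).

To prove (\ref{ibp}) we integrate by parts \cite{CT}. This method is known to
factorize massless two-loop sum-integrals \cite{DNS}, and it has been applied
to the electromagnetic susceptibilities of massless quarks \cite{FFG}. For the
massive integral we choose the vector $W_\mu=P_4Q_\mu-Q_4P_\mu$. It has
$W_4=0$, so that only spatial derivatives occur in
\begin{equation}
\sint{P}\sint{Q}\frac\partial{\partial p_i}
\left(\frac{W_i}{\Delta_P\Delta_QK^2}\right)=0 . \label{div}
\end{equation}
At fixed $Q$, using $2P\cdot Q=\Delta_P+\Delta_Q-K^2-2m^2$, we have
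\begin{align}
\partial_iW_i&=-d\,Q_4,\nonumber\\
W_i\,\partial_i\Delta_P&=P_4(\Delta_P+\Delta_Q-K^2)-2Q_4\Delta_P-2m^2K_4,\\
W_i\,\partial_iK^2&=K_4(\Delta_P-\Delta_Q)-(P_4+Q_4)K^2 .\nonumber
\end{align}
The term $K_4(\Delta_P-\Delta_Q)$ produces factorized sums that are odd in $K$
and vanish. The rest of (\ref{div}) reads
\begin{equation}
2m^2X=(I_B-I)\sint{P}\frac{P_4}{\Delta_P^2}+(d-3)\,Y,\qquad
Y=\left\langle\frac{Q_4}{\Delta_P\Delta_Q}\right\rangle . \label{ibp2}
\end{equation}

Since $d-3=-2\epsilon$, only the pole of $Y$ matters. The vacuum term of $Y$
and the term with only the photon on shell vanish by symmetry. The terms with
two lines on shell are finite. Those with only $Q$ or only $P$ on shell give
\begin{equation}
(B_0+B_1)\sint{P}\frac{P_4}{\Delta_P}
=\frac3{32\pi^2\epsilon}\,\frac{N_0}{4i}+O(1).
\end{equation}
Finally, the one-loop sum-integral written out in (\ref{ibp2}) equals
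$\frac i2\partial_\mu I$. Multiplying (\ref{ibp2}) by $-2i$ we obtain
(\ref{ibp}).

\subsection{The lowest Landau level.}

At $T=0$ the $P_4$ integral runs along ${\rm Im}\,P_4=\mu$. We move it to the
real axis at fixed $K$. For $\mu^2<m^2+2f$ the only pole crossed is the one of
the term $l=0$ of $G_+$, at $P_4=iE$ with $E=\sqrt{p_3^2+m^2}<\mu$. The part of
$\langle wG_+G_-\rangle$ that depends on $\mu$ is therefore
\begin{equation}
-\frac f{2\pi}\int_{-p}^p\frac{dp_3}{4\pi E}\,\Phi[w],\qquad
\Phi[w]=\int\frac{d^2p_\perp}{\pi f}\,e^{-p_\perp^2/f}
\int\frac{d^4K}{(2\pi)^4}\frac{w\,G_-(P-K)}{K^2}, \label{cut}
\end{equation}
with $P_\parallel^2=-m^2$. For $w=K_4$ the part independent of $\mu$ vanishes by
symmetry.

We use $1/K^2=\int_0^\infty dr\,e^{-rK^2}$ and the proper time form \cite{Schw}
\begin{equation}
G_-(Q)=\int_0^\infty dt\,(1-\tanh ft)\,
\exp\left[-t(Q_\parallel^2+m^2)-\frac{q_\perp^2}f\tanh ft\right].
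\end{equation}
This converges, because ${\rm Re}\,Q_\parallel^2+m^2+2f\ge2f-p_3^2>0$. Let
$y=t/(r+t)$. The Gaussian integrals over the transverse and the longitudinal
momenta give respectively
\begin{equation}
\frac1{4\pi}\,\frac{e^{-2ft}}{r+(1-e^{-2ft})/2f}
\qquad\mbox{and}\qquad
\frac{e^{-ym^2t}}{4\pi(r+t)} .
\end{equation}
In the numerator, $K_\parallel$ is replaced by $yP_\parallel$. Thus
\begin{equation}
\Phi[m^2+P_\parallel\!\cdot\! Q_\parallel]=m^2\phi,\qquad \Phi[K_4]=iE\phi ,
\end{equation}
where, in the variables $y$ and $u=2ft$,
\begin{equation}
\phi=\frac1{16\pi^2}\int_0^1dy\,y\int_0^\infty\frac{du}u\,
e^{-yum^2/2f}\,h(u,y).
\end{equation}
The divergence at $u=0$ is cut off by the photon regulator and does not depend
on $m$. The derivative $\phi'$ is finite, and the substitution $u=2\beta v$
shows that $m^2\phi'=-F(\beta)/16\pi^2$.

From (\ref{cut}) we now have
\begin{equation}
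\partial_\mu\big\langle(m^2+P_\parallel\!\cdot\! Q_\parallel)G_+G_-\big\rangle
=-\frac{fm^2\phi}{4\pi^2p},\qquad
\langle K_4G_+G_-\rangle=-\frac{ifp\,\phi}{4\pi^2}.
\end{equation}
We insert these in (\ref{diff}). Since $p'=-1/(2p)$, the terms containing
$\phi$ itself cancel:
\begin{equation}
N_1-s_1=-\frac{e^2fm^2}{\pi^2}\left[\frac\phi p+2(p\,\phi)'\right]
=-4e^2m^2\phi'\,N_0=\frac\alpha\pi\,F(\beta)\,N_0 .
\end{equation}
This is eq.~(\ref{pol}).

\end{document}
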